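\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\Rise}{\operatorname{Rise}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[$(q,t)$-deformed matrix models]{$(q,t)$-deformed matrix models:\\ Harer--Zagier formulas and refined genus expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian $\beta$ ensemble has a two-parameter deformation governed by the Macdonald polynomials, for which formulas of Harer--Zagier type have been available only on the line $t=q$. We give such a formula for all $q$ and $t$, expressing each spectral moment as a sum of positive products indexed by profiles of Motzkin paths. This yields the generating function in the matrix size, and the same method applies to the refined Chern--Simons model, answering questions of Morozov--Popolitov--Shakirov and of Cassia--Zabzine. As an application, the first three terms of the scaled $1/N$ expansion are evaluated for every $\beta>0$.
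\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral moments of the Gaussian $\beta$ ensemble}

Let $x_1,\dots,x_N$ have joint density proportional to
\begin{equation}\label{GbE}
\prod_{i<j}|x_i-x_j|^{2\kappa}\prod_{i=1}^N e^{-x_i^2/2},\qquad \kappa=\beta/2 .
\end{equation}
For this ensemble, and for each of its deformations below, we write
\begin{equation}\label{moments}
m_{N,n}:=\langle p_n\rangle_N,\qquad \fm_{n,j}:=m_{j+1,n}-m_{j,n}\qquad (n\ge1),
\end{equation}
where $p_n=\sum_i x_i^n$. The spectral moments $m_{N,n}$ are also called single-trace correlators. They are recovered from their increments by $m_{N,n}=\sum_{j=0}^{N-1}\fm_{n,j}$.

For $\kappa=1$, the theorem of Harer and Zagier \cite{HZ86} states that
\begin{equation}\label{HZ}
\sum_{N\ge0} m_{N,2p}\,z^N=(2p-1)!!\,\frac{z(1+z)^p}{(1-z)^{p+2}} .
\end{equation}
The left-hand side is referred to as the Laplace transform in $N$. For general $\kappa$ the numerator no longer factorises in this way, but the moments are still sums of explicit products. These are indexed as follows.

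\begin{defi}[\textbf{Profiles}]
A \emph{profile} of size $n$ is a sequence of integers $\pi=(h_0,k_1,h_1,\dots,k_\ell,h_\ell)$ with $\ell\ge0$, $h_i\ge0$, $k_i\ge1$ and $\sum h_i+2\sum k_i=n$. We set $k_0=k_{\ell+1}=0$ and $K(\pi)=\sum k_i$. The set of profiles of size $n$ is denoted by $\mathcal P_n$.
\end{defi}

A profile records, for a Motzkin path, the number $h_i$ of level steps at height $i$ and the number $k_i$ of up steps ending at height $i$. The tridiagonal model of Dumitriu and Edelman \cite{DE02}, together with Flajolet's count of the paths with a given profile \cite{Fl80}, gives
\begin{equation}\label{DE}
\fm_{n,j}=n\sum_{\pi\in\mathcal P_n}\prod_{i=0}^{\ell}\frac{(k_i+h_i+k_{i+1}-1)!}{h_i!}\,g_{h_i}
\prod_{i=1}^{\ell}\frac{(\kappa(j-i+1))_{k_i}}{k_i!\,(k_i-1)!}.
\end{equation}
Here $g_h$ is the $h$-th standard Gaussian moment and $(x)_k$ is the rising factorial.

\subsection{The $(q,t)$-deformed models}

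We use the notation
\[
(x;q)_k=\prod_{s=0}^{k-1}(1-xq^s),\qquad [n]=\frac{1-q^n}{1-q},\qquad [n]!=[1]\cdots[n],\qquad \qb nk=\frac{[n]!}{[k]!\,[n-k]!}.
\]
Let $P_\lambda=P_\lambda(x;q,t)$ be the Macdonald symmetric functions \cite[Ch.~VI]{Ma95}. A specialisation $A$ is a choice of values $p_k[A]$ for $k\ge1$. We write $f[A/(1-t)]$ for the image of a symmetric function $f$ under $p_k\mapsto p_k[A]/(1-t^k)$. As in \cite{MPS18,MPS20}, the models are specified by their Macdonald averages:
\begin{equation}\label{def}
\langle P_\lambda\rangle_N:=P_\lambda\Big[\frac{A}{1-t}\Big]\prod_{(i,j)\in\lambda}\big(1-q^{j-1}t^{N+1-i}\big).
\end{equation}
This rule is extended linearly to all symmetric functions. Three choices of $A$ concern us.

\begin{itemize}
\item The \emph{Al-Salam--Carlitz model} (AC) has $p_k[A]=a^k+b^k$. For $b<0<a$ and $t=q^\kappa$ with $\kappa$ a positive integer, \eqref{def} is the average against the normalised Jackson measure
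\[
\prod_{i<j}\prod_{s=1-\kappa}^{\kappa}(x_i-q^sx_j)\prod_{i=1}^N(qx_i/a;q)_\infty(qx_i/b;q)_\infty\,d_qx_i
\]
on $[b,a]^N$; see \cite{BaF00,BF25}.
\item The \emph{$(q,t)$-Gaussian model} (G) is the case $a=-b=1$. With $t=q^\kappa$, the variables $x_i/\sqrt{1-q}$ recover \eqref{GbE} as $q\to1$.
\item The \emph{refined Chern--Simons model} (CS) has $p_k[A]=(-1)^{k-1}$. Equivalently, $\langle P_\lambda\rangle_N=q^{n(\lambda')}t^{-n(\lambda)}P_\lambda(1,t,\dots,t^{N-1})$, where $n(\lambda)=\sum(i-1)\lambda_i$. Up to a rescaling of the $x_i$ and the conventions for $q,t$, this is the model on $S^3$; see \cite{CZ21}.
\end{itemize}

At $t=q$ the Gaussian model is the discrete $q$-Hermite unitary ensemble, and \eqref{HZ} becomes \cite{MPS20,FLSY23}
\begin{equation}\label{qHZ}
\sum_{N\ge0}m^{\rm(G)}_{N,2p}\Big|_{q=t}\,z^N=(t;t^2)_p\,\frac{z\,(-z;t)_p}{(1-z)\,(t^pz;t)_{p+1}} .
\end{equation}

\subsection{Aims and earlier work}

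On the line $t=q$ the ensembles are determinantal, and their moments are well understood. Alternating sums and generating functions were obtained in \cite{Ve14,MPS20,FLSY23}. Byun, Forrester and Oh \cite{BFO24} found a positive sum from the Flajolet--Viennot theory, and used it to compute two terms of the genus expansion. A $q$-Laguerre counterpart is given in \cite{BJM26}.

The extension to $t\ne q$ was posed by Morozov, Popolitov and Shakirov \cite[\S6]{MPS20}. They observed that the factorisation in \eqref{qHZ} is lost, and suggested that it might be restored by unknown ``Harer--Zagier symmetric functions'' deforming the power sums. Cassia and Zabzine \cite[\S2.7]{CZ21} asked for a formula for the single-trace correlators of the Chern--Simons model at $t\neq q$. More recently, Byun and Forrester \cite{BF25} established \eqref{def} for the integral above and derived a duality for the moments, and Mishnyakov and Zabzine \cite{MZ26} studied the semiclassical limit of $q$-matrix models. One can always expand $p_n$ in the $P_\lambda$ and apply \eqref{def}. However, the resulting sum alternates in sign, and its terms have poles on curves $q^it^j=1$ which cancel in the total.

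Our aim is to answer these questions. Theorem~\ref{Thm_AC} extends \eqref{DE} to all $(q,t)$ and gives the Laplace transform. Theorem~\ref{Thm_CS} treats the Chern--Simons model, and Proposition~\ref{Prop_HZ} constructs symmetric functions with factorised transforms. Theorem~\ref{Thm_genus} extends the genus expansion of \cite{BFO24} to every $\beta$.

For $t\ne q$ there is no determinantal structure to produce lattice paths. We obtain them from the compositional Delta theorem of D'Adderio and Mellit \cite{DM22}, combined with an identity of D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV21}. The paths so obtained carry signs. The main step is to remove the signs by a resummation in $q$-commuting variables.

\section{Main results}

\subsection{Spectral moments}

Let $H_h=\sum_{i=0}^h\qb hi a^ib^{h-i}$ be the Rogers--Szeg\H{o} polynomials. They satisfy
\begin{equation}\label{RS}
H_{h+1}=(a+b)H_h-ab(1-q^h)H_{h-1}.
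\end{equation}
In the Gaussian case this gives $H_{2h}=(q;q^2)_h$ and $H_{2h+1}=0$. To $\pi\in\mathcal P_n$ we attach the weight
\begin{equation}\label{omega}
\omega(\pi):=[n]\prod_{i=0}^{\ell}\frac{[k_i+h_i+k_{i+1}-1]!}{[h_i]!}\,\frac{H_{h_i}}{t^{ih_i}}\;
\prod_{i=1}^{\ell}\frac{q^{\binom{k_i}2}(-ab)^{k_i}}{t^{ik_i}\,[k_i]!\,[k_i-1]!}.
\end{equation}

\begin{thm}[\textbf{Spectral moments of the $(q,t)$-Gaussian and Al-Salam--Carlitz models}]\label{Thm_AC}
Let $n\ge1$.
\begin{itemize}
\item[(i)] \textbf{\textup{(Sum over profiles)}} For all $j\ge0$,
\begin{equation}\label{main}
\fm^{\rm(AC)}_{n,j}=\sum_{\pi\in\mathcal P_n}\omega(\pi)\,t^{j(n-K(\pi))}\prod_{i=1}^{\ell}(t^{j-i+1};q)_{k_i}.
\end{equation}
If $0<q,t<1$, $ab\le0$ and $a+b\ge0$, then every term is nonnegative. In particular this holds in the Gaussian model.
\item[(ii)] \textbf{\textup{(Laplace transform)}} Let $e_m(\pi)$ be the $m$-th elementary symmetric function of the $K(\pi)$ quantities $q^st^{1-i}$, where $1\le i\le\ell$ and $0\le s<k_i$. Then
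\begin{equation}\label{Laplace}
\sum_{N\ge0}m^{\rm(AC)}_{N,n}\,z^N=\frac{z}{1-z}\sum_{\pi\in\mathcal P_n}\omega(\pi)\sum_{m=0}^{K(\pi)}\frac{(-1)^m\,e_m(\pi)}{1-t^{\,n-K(\pi)+m}\,z}.
\end{equation}
\end{itemize}
\end{thm}

Since $K(\pi)\le n/2$, the poles of \eqref{Laplace} for $n=2p$ are among those displayed in \eqref{qHZ}, whatever the value of $q$.

\begin{rem}[Low orders]
In the Gaussian model, writing $v=t^j$, we have
\begin{align*}
\fm^{\rm(G)}_{2,j}&=(1-q)v^2+[2]\,t^{-1}v(1-v),\\
\fm^{\rm(G)}_{4,j}&=(1-q)(1-q^3)v^4+(1-q^4)(t^{-1}+t^{-3})v^3(1-v)\\
&\quad+q(1+q^2)t^{-2}v^2(1-v)(1-qv)+[4]\,t^{-3}v^2(1-v)(1-v/t).
\end{align*}
For $t=q$ this gives $\fm^{\rm(G)}_{4,1}=(q;q^2)_2\,[5]$, in agreement with \eqref{qHZ}.
\end{rem}

\begin{rem}[The limit $q\to1$]
Take $a=-b=1$ and $t=q^\kappa$, and divide \eqref{main} by $(1-q)^{n/2}$. As $q\to1$, each term tends to the corresponding term of \eqref{DE}.
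\end{rem}

\begin{thm}[\textbf{Spectral moments of the refined Chern--Simons model}]\label{Thm_CS}
For $n\ge1$ and $j\ge0$,
\begin{equation}\label{CS}
\fm^{\rm(CS)}_{n,j}=\sum\frac{[n]}{[r_0]}\prod_{i=0}^{\ell}q^{\binom{r_i}2}t^{(j-i)r_i}
\prod_{i=1}^{\ell}q^{k_i(k_i-1)}\qb{r_{i-1}}{k_i}\qb{r_i-1}{k_i-1}(t^{i-1-j};q^{-1})_{k_i}.
\end{equation}
The sum is over all compositions $(r_0,\dots,r_\ell)$ of $n$ and all integers $k_1,\dots,k_\ell$ with $1\le k_i\le\min(r_{i-1},r_i)$. Every term is nonnegative when $q,t>1$.
\end{thm}

The Laplace transform follows from \eqref{CS} in the same way that \eqref{Laplace} follows from \eqref{main}. By \eqref{Delta form} below, the Chern--Simons moments are assembled from the polynomials $\langle\Delta_{e_m}p_n,e_n\rangle$. In the combinatorial literature these have other descriptions, in terms of square paths \cite{CL06,DIV19}.

We next turn to the suggestion of \cite{MPS20} that one should deform the observable. By the Murnaghan--Nakayama rule, $p_n$ is a combination of Schur functions of hook shape. Keeping the restriction to hooks singles out a unique deformation.

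\begin{prop}[\textbf{Harer--Zagier symmetric functions}]\label{Prop_HZ}
Let $n=2p$, let $A$ be the Gaussian specialisation, and let $\mu_N$ be the coefficient of $z^N$ on the right-hand side of \eqref{qHZ}. There is exactly one $\mathbb Q(q,t)$-linear combination $\mathcal H_n$ of the $P_{(n-k,1^k)}$ such that $\langle\mathcal H_n\rangle_N=\mu_N$ for all $N$. It is
\begin{equation}\label{HZ function}
\mathcal H_n=\sum_{k=0}^{n-1}\gamma_k\,\frac{P_{(n-k,1^k)}}{P_{(n-k,1^k)}[A/(1-t)]},
\end{equation}
where
\[
\gamma_k=(1-q^{n-k}t^{k+1})\sum_{N=1}^{k+1}\frac{t^{N-k-1}\,\mu_N}{(t^N;q)_{n-k+1}\prod_{1\le i\le k+1,\ i\ne N}(1-t^{N-i})}.
\]
At $q=t$ it reduces to $p_n$.
\end{prop}

Thus $\mathcal H_n$ has a fully factorised Laplace transform for generic $(q,t)$. Unlike Theorem~\ref{Thm_AC}, this statement requires only interpolation, and it gives no information on the spectral moments when $t\ne q$.

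\subsection{Scaled moments}

Fix $\lambda>0$ and $\alpha=2/\beta\ge0$, and set
\begin{equation}\label{scaling}
t=e^{-\lambda/N},\qquad q=t^{\alpha},\qquad u=e^{-\lambda}.
\end{equation}
We write $I_x(\cdot,\cdot)$ for the regularised incomplete beta function.

\begin{thm}[\textbf{Refined genus expansion}]\label{Thm_genus}
Under \eqref{scaling}, for each $p\ge1$ and as $N\to\infty$,
\begin{equation}\label{genus}
t^p\,m^{\rm(G)}_{N,2p}=\mathcal M_0\,N+\mathcal M_{1/2}+\frac{\mathcal M_1}{N}+O(N^{-2}),
\end{equation}
where
\begin{align*}
\mathcal M_0&=\frac{1}{\lambda p}\,I_{1-u}(p+1,p),\\
\mathcal M_{1/2}&=\frac{\alpha-1}{2}\Big(4^p-\binom{2p}{p}\Big)u^p(1-u)^p,\\
\mathcal M_1&=-\frac{\lambda p}{6}\,I_{1-u}(p+1,p)\\
&\quad-(\alpha^2-\alpha+1)\,\frac{\lambda p}{12}\binom{2p}{p}u^p(1-u)^{p-1}\big(p+2-(2p+1)u\big)\\
&\quad+(\alpha-1)^2\,\lambda p\Big(\frac{2p+1}{6}\binom{2p}{p}-4^{p-1}\Big)u^p(1-u)^{p-1}(2u-1).
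\end{align*}
\end{thm}

The case $\alpha=1$ is the genus expansion theorem of \cite{BFO24}, and our proof uses it.

\begin{rem}
Put $\varrho=2\sqrt{u(1-u)}$. Then $\mathcal M_{1/2}$ is the $2p$-th moment of the signed measure
\[
(\alpha-1)\Big(\frac{\delta_\varrho+\delta_{-\varrho}}{4}-\frac{\mathbf 1_{(-\varrho,\varrho)}(x)\,dx}{2\pi\sqrt{\varrho^2-x^2}}\Big).
\]
Up to a dilation, this is the first correction to the semicircle law for the ensemble \eqref{GbE}; cf.\ \cite{Jo98,WF14}. So the shape of the first correction does not depend on $\lambda$, although that of the leading density does.
\end{rem}

\section{Derivation of the moment formulas}

In this section $q$ and $t$ are indeterminates, and $\tau=1/t$.

\subsection{Delta operators and labelled Dyck paths}

The modified Macdonald function $\widetilde H_\lambda[X;q,\tau]$ is a nonzero multiple of $P_\lambda[X/(1-t);q,t]$; see \cite[Ch.~2]{Ha08}. The operator $\Delta_{e_m}$ is diagonal in this basis. Its eigenvalue is the $m$-th elementary symmetric function of the monomials $q^{j-1}\tau^{i-1}$, $(i,j)\in\lambda$. Hence \eqref{def} says that $\langle f\rangle_N$ is obtained by applying $\sum_m(-t^N)^m\Delta_{e_m}$ to $f[X/(1-t)]$ and then specialising at $A$. In particular,
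\begin{equation}\label{Delta form}
(1-t^n)\,m_{N,n}=\sum_{m=0}^n(-t^N)^m\,(\Delta_{e_m}p_n)[A].
\end{equation}

We encode a Dyck path of size $n$ by its \emph{area word} $d=(d_1,\dots,d_n)$, a sequence of nonnegative integers with $d_1=0$ and $d_{i+1}\le d_i+1$. Let $r(d)$ be the number of zeros in $d$, and let $\Rise(d)=\{i\ge2: d_i=d_{i-1}+1\}$. A \emph{labelling} is a sequence $w$ of positive integers with $w_{i-1}<w_i$ for all $i\in\Rise(d)$. Define
\[
\dinv(d,w)=\#\{i<k: d_i=d_k,\ w_i<w_k\}+\#\{i<k: d_i=d_k+1,\ w_i>w_k\}
\]
and
\[
L_d=\sum_wq^{\dinv(d,w)}x_{w_1}\cdots x_{w_n}.
\]
It is known \cite[Ch.~6]{Ha08} that $L_d$ is a symmetric function, whose Hall scalar product with $e_n$ is
\begin{equation}\label{sign}
\langle L_d,e_n\rangle=q^{\#\{i<k\,:\ d_i-d_k\in\{0,1\}\}}.
\end{equation}

We need three further definitions. On functions of degree $m$, put $\nabla=\Delta_{e_m}$. On functions of positive degree, put
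\[
\Theta_k=\Pi\, e_k\Big[\frac{X}{(1-q)(1-\tau)}\Big]\,\Pi^{-1},
\]
where $\Pi$ multiplies $\widetilde H_\lambda$ by the product of $1-q^{j-1}\tau^{i-1}$ over the cells $(i,j)\ne(1,1)$ of $\lambda$. Finally, define $E_{m,r}$ by
\begin{equation}\label{Emr}
e_m\Big[X\frac{1-v}{1-q}\Big]=\sum_{r=1}^m\frac{(v;q)_r}{(q;q)_r}E_{m,r}.
\end{equation}

\begin{prop}[\textbf{Theta identities}, \cite{DIV21,DM22}]\label{Prop_cited}
For $1\le r\le m\le n$,
\begin{align}
(-1)^{n-1}\frac{1-\tau^m}{1-\tau^n}\,\Delta_{e_m}p_n&=(-1)^{m-1}\frac{[n]}{[m]}\,\Theta_{n-m}\nabla p_m,\label{DIV}\\
\Theta_{n-m}\nabla E_{m,r}&=\sum_{d:\ r(d)=r}\ \sum_{\substack{D\subseteq\Rise(d)\\ |D|=n-m}}\tau^{\sum_{i\notin D}d_i}\,L_d,\label{DM}
\end{align}
where $d$ runs over area words of size $n$.
\end{prop}

The identity \eqref{DIV} is proved in \cite[\S3]{DIV21}. The identity \eqref{DM} is the compositional Delta theorem \cite{DM22}, summed over the compositions of $m$ with $r$ parts. Together they give a path formula for the increments in all the models \eqref{def}.

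\begin{prop}[\textbf{Signed path formula}]\label{Prop_paths}
For every specialisation $A$, and all $n\ge1$ and $j\ge0$,
\begin{equation}\label{paths}
\fm_{n,j}=\sum_{d}\frac{[n]}{[r(d)]}\,L_d[A]\,\prod_{i=1}^nt^{\,j-d_i}\prod_{i\in\Rise(d)}\big(1-t^{\,d_i-j-1}\big).
\end{equation}
\end{prop}

\begin{proof}
Dividing \eqref{Emr} by $1-v$ and letting $v\to1$ gives
\[
(-1)^{m-1}\frac{p_m}{[m]}=\sum_{r=1}^m\frac{E_{m,r}}{[r]}.
\]
Put $U=t^{j+1}$, and subtract \eqref{Delta form} at $N=j$ from \eqref{Delta form} at $N=j+1$. The term $m=0$ cancels, and the other terms acquire the factor $1-\tau^m$ that appears in \eqref{DIV}. Since $(1-\tau^n)/(1-t^n)=-\tau^n$, we obtain
\begin{align*}
\fm_{n,j}&=\sum_{m=1}^n(-U)^m\frac{1-\tau^m}{1-t^n}(\Delta_{e_m}p_n)[A]\\
&=(U\tau)^n\sum_{m=1}^n(-U)^{m-n}\sum_{r=1}^m\frac{[n]}{[r]}\,(\Theta_{n-m}\nabla E_{m,r})[A].
\end{align*}
Now insert \eqref{DM}. As $|\Rise(d)|\le n-r(d)$, each subset $D$ of $\Rise(d)$ occurs exactly once. The sum over $D$ is
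\[
\sum_{D\subseteq\Rise(d)}(-U)^{-|D|}\tau^{\sum_{i\notin D}d_i}=\tau^{\sum_id_i}\prod_{i\in\Rise(d)}\big(1-t^{d_i}/U\big).
\]
Since $U\tau=t^j$, this gives \eqref{paths}.
\end{proof}

For $0<t<1$, the rise factors in \eqref{paths} with $d_i\le j$ are negative. In the Gaussian model, $L_d[A]=L_d(1,-1)$ is itself an alternating sum. We shall combine these two sources of signs.

\subsection{A noncommutative binomial formula}

\begin{lem}\label{Lem_binomial}
Let $S,R,J$ be elements without constant term of a complete graded algebra, and suppose that
\begin{equation}\label{relations}
RS=qSR,\qquad JR=qRJ,\qquad JS=SJ-(1-q)R.
\end{equation}
Then for every scalar $c\neq0$ and every $r\ge0$,
\begin{equation}\label{binomial}
\Big(S+(1-c)R(1-J)^{-1}\Big)^r=\sum_{k=0}^r\qb rk(-c)^k(1/c;q)_k\,S^{r-k}R^k\,(J;q)_k^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Put $G=(1-J)^{-1}$ and $B=RG$. The third relation reads $(1-J)S=S(1-J)+(1-q)R$. Multiplying it by $G$ on both sides gives $GS=SG-(1-q)GRG$. With the first relation, it follows that
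\[
BS=qSB-(1-q)B^2,\qquad\text{that is,}\qquad B(S+B)=q(S+B)B.
\]
Hence $B^k(S+B)=q^k(S+B)B^k$, and therefore
\[
S^hB^k\big(S+(1-c)B\big)=q^kS^{h+1}B^k+(q^k-c)S^hB^{k+1}.
\]
By induction on $r$, using $\qb{r+1}k=q^k\qb rk+\qb r{k-1}$, we get
\[
\big(S+(1-c)B\big)^r=\sum_{k=0}^r\qb rk\prod_{s=0}^{k-1}(q^s-c)\;S^{r-k}B^k .
\]
The product equals $(-c)^k(1/c;q)_k$. Finally, the second relation gives $F(J)R=RF(qJ)$ for every power series $F$, so that $B^k=R^k(J;q)_k^{-1}$.
\end{proof}

We shall also use the expansion
\begin{equation}\label{negbin}
(J;q)_k^{-1}=\sum_{r\ge0}\qb{k+r-1}{r}J^r\qquad(k\ge1).
\end{equation}

\subsection{Proof of Theorem~\ref{Thm_AC}}

Here $L_d[A]=L_d(a,b)$, so only the labels $1$ and $2$ occur. We first encode the statistic $\dinv$ by commutation relations. Take generators of degree one, ordered as
\[
Y_0<X_0<Y_1<X_1<\cdots,
\]
and impose
\begin{equation}\label{torus}
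X_sY_s=qY_sX_s,\qquad Y_{s+1}X_s=qX_sY_{s+1},
\end{equation}
with all other pairs commuting. The monomials written in increasing order form a basis. Fix $j$, and let $\ev$ be the linear map which acts on these ordered monomials by the substitution
\[
X_s\mapsto a\,t^{j-s}\zeta,\qquad Y_s\mapsto b\,t^{j-s}\zeta .
\]
The variable $\zeta$ records the degree, and $\ev$ extends to formal series.

To a labelled path $(d,w)$ we associate the word whose $i$-th letter is $X_{d_i}$ if $w_i=1$, and $Y_{d_i}$ if $w_i=2$. The pairs counted by $\dinv$ are exactly the occurrences of $X_s$ before $Y_s$ and of $Y_{s+1}$ before $X_s$. By \eqref{torus}, the word therefore equals $q^{\dinv(d,w)}$ times an ordered monomial.

Let $J_s$ be the sum of the words of the nonempty labelled path segments which start at level $s$ and afterwards stay strictly above it. In this sum, each rise to a level $s'$ has weight $1-t^{s'-j-1}$. A rise must go from label $1$ to label $2$. So such a segment is either a single letter, or $X_sY_{s+1}$ followed by an arbitrary sequence of segments of the same kind starting at level $s+1$. Thus
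\begin{equation}\label{CF}
J_s=S_s+(1-t^{s-j})\,R_s\,(1-J_{s+1})^{-1},\qquad S_s=X_s+Y_s,\quad R_s=X_sY_{s+1}.
\end{equation}
Cutting an area word before each of its zeros, we can rewrite \eqref{paths} as
\begin{equation}\label{trace}
\fm^{\rm(AC)}_{n,j}=\sum_{r\ge1}\frac{[n]}{[r]}\,[\zeta^n]\ev(J_0^r),
\end{equation}
where $[\zeta^n]$ extracts the coefficient of $\zeta^n$.

We claim that $(S,R,J)=(S_s,R_s,J_{s+1})$ satisfies \eqref{relations}. By \eqref{torus},
\[
R_sY_s=qY_sR_s,\quad R_sX_s=qX_sR_s,\quad Y_{s+1}R_s=qR_sY_{s+1},\quad X_{s+1}R_s=qR_sX_{s+1}.
\]
The first two identities give $RS=qSR$. By \eqref{CF}, we can write $J_{s+1}=Y_{s+1}+X_{s+1}F$, where $F$ involves only the generators from $Y_{s+2}$ onwards. These commute with $R_s$, so the last two identities give $JR=qRJ$. Moreover $X_{s+1}F$ commutes with $S_s$, and so
\[
JS-SJ=Y_{s+1}X_s-X_sY_{s+1}=(q-1)R_s.
\]
This proves the claim.

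We may now apply Lemma~\ref{Lem_binomial} to \eqref{CF}, with $c=t^{s-j}$. In ordered form,
\[
S_s^h=\sum_{i=0}^h\qb hi Y_s^{h-i}X_s^{i},\qquad R_s^k=q^{\binom k2}X_s^kY_{s+1}^k,
\]
while $J_{s+1}$ involves only the generators from $Y_{s+1}$ onwards. Hence no further reordering is needed between the three factors of $S_s^hR_s^kJ_{s+1}^{r'}$, and
\[
\ev(S_s^hR_s^kJ_{s+1}^{r'})=H_h\,(t^{j-s}\zeta)^h\,q^{\binom k2}\big(ab\,t^{2j-2s-1}\zeta^2\big)^k\,\ev(J_{s+1}^{r'}).
\]
Combining this with \eqref{binomial} and \eqref{negbin}, we arrive at the recurrence
\begin{equation}\label{recurrence}
\begin{split}
\ev(J_s^r)=\sum_{h+k=r}&\qb rk H_h\,(t^{j-s}\zeta)^h\,q^{\binom k2}\big(-ab\,t^{j-s-1}\zeta^2\big)^k\,(t^{j-s};q)_k\\
&\times\sum_{r'\ge0}\qb{k+r'-1}{r'}\ev(J_{s+1}^{r'}),
\end{split}
\end{equation}
in which the inner sum is read as $1$ when $k=0$.

Iterate \eqref{recurrence} from $s=0$. At level $s$ write $(r,h,k)=(r_s,h_s,k_{s+1})$, and stop at the first level $\ell$ with $k_{\ell+1}=0$. The terms of degree $n$ in \eqref{trace} are then indexed by $\mathcal P_n$. The binomial coefficients combine as
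\[
\frac{1}{[r_0]}\qb{r_0}{k_1}=\frac{[h_0+k_1-1]!}{[h_0]!\,[k_1]!},\qquad
\qb{k_i+r_i-1}{r_i}\qb{r_i}{k_{i+1}}=\frac{[k_i+h_i+k_{i+1}-1]!}{[k_i-1]!\,[h_i]!\,[k_{i+1}]!},
\]
and the powers of $t$ multiply to $\prod_it^{(j-i)(h_i+k_i)}$. Since $\sum_i(h_i+k_i)=n-K(\pi)$, this is \eqref{main}.

For the positivity, note that the terms with $\ell>j$ vanish, as they contain the factor $(1;q)_{k_{j+1}}$. In the remaining terms every factor $(t^{j-i+1};q)_{k_i}$ is positive, and $H_h\ge0$ by \eqref{RS}. This proves (i).

For (ii), expand
\[
\prod_{i=1}^\ell(t^{j-i+1};q)_{k_i}=\sum_{m=0}^{K(\pi)}(-1)^me_m(\pi)\,t^{jm}
\]
in \eqref{main}, and use $\sum_Nm_{N,n}z^N=\frac{z}{1-z}\sum_j\fm_{n,j}z^j$. \qed

\subsection{Proof of Theorem~\ref{Thm_CS}}

For $p_k[A]=(-1)^{k-1}$ we have $L_d[A]=\langle L_d,e_n\rangle$, which is given by \eqref{sign}. Take generators $Z_0<Z_1<\cdots$ with $Z_{s+1}Z_s=qZ_sZ_{s+1}$, all other pairs commuting, and put
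\[
\ev\big(Z_0^{r_0}Z_1^{r_1}\cdots\big)=\prod_sq^{\binom{r_s}2}(t^{j-s}\zeta)^{r_s}.
\]
For the word $Z_{d_1}\cdots Z_{d_n}$, reordering accounts for the pairs in \eqref{sign} with $d_i=d_k+1$. The factors $q^{\binom{r_s}2}$ account for the pairs with $d_i=d_k$. So \eqref{trace} holds for $\fm^{\rm(CS)}_{n,j}$, where now
\[
J_s=Z_s\Big(1+(1-c)\frac{J_{s+1}}{1-J_{s+1}}\Big)=Z_s\,\frac{1-cJ_{s+1}}{1-J_{s+1}},\qquad c=t^{s-j}.
\]
Each word of $J_{s+1}$ contains $Z_{s+1}$ exactly once, so that $J_{s+1}Z_s=qZ_sJ_{s+1}$. Therefore
\[
J_s^r=Z_s^r\,\frac{(cJ_{s+1};q)_r}{(J_{s+1};q)_r}
=Z_s^r\sum_{k=0}^r\qb rk q^{k(k-1)}(c;q^{-1})_k\,\frac{J_{s+1}^k}{(J_{s+1};q)_k},
\]
where the second equality is the $q$-Chu--Vandermonde sum \cite[(II.7)]{GR04}. By \eqref{negbin}, for $k\ge1$ the last fraction equals $\sum_{r'\ge k}\qb{r'-1}{k-1}J_{s+1}^{r'}$. Applying $\ev$ and iterating as before gives \eqref{CS}.

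The terms with $\ell>j$ vanish. For $q,t>1$, all the factors of the remaining terms are positive. \qed

\subsection{Proof of Proposition~\ref{Prop_HZ}}

By \eqref{def},
\[
\langle P_{(n-k,1^k)}\rangle_N=P_{(n-k,1^k)}[A/(1-t)]\,\psi_k(t^N),\qquad \psi_k(v)=(v;q)_{n-k}\prod_{i=1}^k(1-t^{-i}v).
\]
We first check that the constants do not vanish. At $q=t$ the $P_\lambda$ are the Schur functions $s_\lambda$. The identity $h_n[(1-v)X]=(1-v)\sum_k(-v)^ks_{(n-k,1^k)}$ and the $q$-binomial theorem give
\[
\sum_{k=0}^{n-1}(-v)^ks_{(n-k,1^k)}[A/(1-t)]=(1+v)\frac{(t^2v^2;t^2)_{p-1}}{(t^2;t^2)_p}.
\]
All $n$ coefficients of the right-hand side are nonzero, as required.

Let $V$ be the $n$-dimensional space of polynomials of degree at most $n$ that vanish at $v=1$. By \eqref{def} at $q=t$, there is $T\in V$ with $\mu_N=T(t^N)$. For $F\in V$, let $\Lambda_k(F)$ be the sum of the residues at $v=t,\dots,t^{k+1}$ of
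\[
\frac{F(v)}{(v;q)_{n-k+1}\prod_{i=1}^{k+1}(1-t^{-i}v)}.
\]
Take $F=\psi_l$. If $l>k$, this function has no poles at those points. If $l<k$, it has no other poles and is $O(v^{-2})$ at infinity. In both cases $\Lambda_k(\psi_l)=0$. On the other hand,
\[
\Lambda_k(\psi_k)=-\frac{t^{k+1}}{1-q^{n-k}t^{k+1}}.
\]
So the $\psi_k$ form a basis of $V$, and the coefficient of $\psi_k$ in $T$ is $\Lambda_k(T)/\Lambda_k(\psi_k)=\gamma_k$. This proves existence, uniqueness and \eqref{HZ function}.

All the quantities involved are regular at $q=t$, where the same argument applies. There $p_n=\sum_k(-1)^ks_{(n-k,1^k)}$ has the required averages, so it equals $\mathcal H_n$ by uniqueness. \qed

\section{The scaled moments}

Throughout this section we use the abbreviations
\[
\delta=\lambda/N,\qquad f=u(1-u),\qquad b_p=\binom{2p}{p}.
\]
We first show that the dependence on $\alpha$ in \eqref{genus} is determined by the two cases $\alpha=0$ and $\alpha=1$. We then compare these two cases directly.

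\subsection{Reduction to two values of $\alpha$}

\begin{lem}\label{Lem_structure}
There are polynomials $A_0,\dots,A_3$ in $u$, independent of $\alpha$, such that under \eqref{scaling}
\begin{equation}\label{structure}
t^pm^{\rm(G)}_{N,2p}=\frac{A_0}{\delta}+(\alpha-1)A_1+\delta\Big((\alpha-1)^2A_2+\alpha A_3-\frac{p^2}{6}A_0\Big)+O(\delta^2).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{main}, we have $\fm^{\rm(G)}_{2p,j}=\sum_{m=p}^{2p}C_m\,t^{jm}$, where the $C_m$ are rational functions of $(q,t)$ that are regular at $(1,1)$. Summing over $j$ gives
\[
(1-t^{2p})\,m^{\rm(G)}_{N,2p}=\sum_{m=p}^{2p}C_m\frac{1-t^{2p}}{1-t^m}(1-u^m)=:\Phi(u;q,\tau),
\]
where $u=t^N$ and $\tau=1/t$. Thus $\Phi$ is a polynomial in $u$ whose coefficients are analytic near $q=\tau=1$.

Since $\widetilde H_\lambda[X;q,\tau]=\widetilde H_{\lambda'}[X;\tau,q]$, the operators $\Delta_{e_m}$ are unchanged when $q$ and $\tau$ are exchanged. By \eqref{Delta form}, so is $\Phi$. (This is the duality of the moments; cf.\ \cite{BF25}.) The Taylor expansion of $\Phi$ therefore has the form
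\[
\frac{1}{2p}\Phi(u;e^{-\epsilon_1},e^{-\epsilon_2})=A_0+(\epsilon_1+\epsilon_2)A_1+(\epsilon_1+\epsilon_2)^2A_2-\epsilon_1\epsilon_2A_3+O(|\epsilon|^3).
\]
Now set $\epsilon_1=\alpha\delta$ and $\epsilon_2=-\delta$, and use $t^pm^{\rm(G)}_{N,2p}=\Phi/(2\sinh p\delta)$.
\end{proof}

\subsection{Comparison of $\alpha=0$ and $\alpha=1$}

Given weights $\lambda_1,\lambda_2,\dots$, let $\mathsf J$ be the tridiagonal matrix indexed by $0,1,2,\dots$, with zero diagonal, $\mathsf J_{k-1,k}=1$ and $\mathsf J_{k,k-1}=\lambda_k$. Let $\mathsf J_N$ be its upper left $N\times N$ block.

\begin{lem}\label{Lem_compare}
As $N\to\infty$,
\begin{equation}\label{difference}
t^pm^{\rm(G)}_{N,2p}\Big|_{\alpha=1}-t^pm^{\rm(G)}_{N,2p}\Big|_{\alpha=0}=c_0f^p+\delta\,c_1f^{p-1}u(2u-1)+O(\delta^2),
\end{equation}
where
\[
c_0=\frac{4^p-b_p}{2},\qquad c_1=-p\Big(\frac{2p+1}{6}\,b_p-4^{p-1}\Big).
\]
\end{lem}

\begin{proof}
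Take $\lambda_k=t^{k-1}(1-t^k)$, the recurrence coefficients of the discrete $t$-Hermite polynomials. For $\alpha=1$ the model is the corresponding orthogonal polynomial ensemble, so
\[
m^{\rm(G)}_{N,2p}=\sum_{j<N}(\mathsf J^{2p})_{jj}.
\]
For $\alpha=0$ we have $q=1$. The algebra \eqref{torus} is then commutative and $\ev$ is multiplicative. So \eqref{CF} becomes $\ev(J_s)=\lambda_{j-s}\zeta^2/(1-\ev(J_{s+1}))$, with $\lambda_0=0$. The three-term recurrence for the determinants shows that
\[
1-\ev(J_0)=\frac{\det(1-\zeta\mathsf J_{j+1})}{\det(1-\zeta\mathsf J_j)}.
\]
Also \eqref{trace} reads $\sum_n\fm^{\rm(G)}_{n,j}\zeta^n/n=-\log(1-\ev(J_0))$. Hence, for $\alpha=0$,
\[
m^{\rm(G)}_{N,2p}=\operatorname{Tr}\mathsf J_N^{2p}.
\]

For any weights, the difference $\sum_{j<N}(\mathsf J^{2p})_{jj}-\operatorname{Tr}\mathsf J_N^{2p}$ is a sum over the closed walks of $2p$ steps $\pm1$ which start below $N$ and reach $N$. Each down step from height $k$ has weight $\lambda_k$. After translation by $-N$, and for $N>2p$, these walks form a finite set $\mathcal W$ that does not depend on $N$. Let $c_0=|\mathcal W|$, and let $c_1$ be the sum of $k-N$ over all down steps of all the walks.

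We have $t\lambda_k=\varphi(k\delta)$ with $\varphi(y)=e^{-y}-e^{-2y}$. Moreover $\varphi(\lambda)=f$ and $\varphi'(\lambda)=u(2u-1)$. Taylor's formula now gives \eqref{difference}.

To evaluate $c_0$ and $c_1$, take instead $\lambda_k=k$. The same difference is then $c_0N^p+c_1N^{p-1}+O(N^{p-2})$. Its first term is the GUE moment, which by \cite{HZ86} equals
\begin{equation}\label{GUE}
\frac{b_p}{p+1}N^{p+1}+\frac{p(p-1)}{12}\,b_p\,N^{p-1}+O(N^{p-3}).
\end{equation}
Its second term is a power sum of the zeros of the Hermite polynomial $He_N$. By the Hermite differential equation, the series
\[
W(x)=\sum_{p\ge0}N^{-p-1}\operatorname{Tr}\mathsf J_N^{2p}\,x^{-2p-1}
\]
satisfies $W'/N+W^2-xW+1=0$. Solving order by order in $1/N$, with $y=\sqrt{x^2-4}$, gives
\[
W=\frac{x-y}{2}+\frac1{2N}\Big(\frac1y-\frac{x}{y^2}\Big)+\frac{1}{N^2}\Big(\frac1{y^3}+\frac5{y^5}-\frac{x}{y^4}\Big)+\cdots.
\]
Extracting coefficients, we find
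\[
\operatorname{Tr}\mathsf J_N^{2p}=\frac{b_p}{p+1}N^{p+1}-\frac{4^p-b_p}{2}N^p+\Big(\frac{p(5p+1)}{12}\,b_p-p\,4^{p-1}\Big)N^{p-1}+O(N^{p-2}).
\]
Subtracting this from \eqref{GUE} gives the stated values of $c_0$ and $c_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_genus}}

The genus expansion theorem of \cite{BFO24} states that for $\alpha=1$,
\[
t^pm^{\rm(G)}_{N,2p}=\frac{I}{p\,\delta}-\frac{p\,\delta}{6}\Big(I+\frac{b_p}{2}\,u^p(1-u)^{p-1}\big(p+2-(2p+1)u\big)\Big)+O(\delta^3),
\]
where $I=I_{1-u}(p+1,p)$. Comparison with \eqref{structure} gives
\[
A_0=\frac Ip,\qquad A_3=-\frac{p\,b_p}{12}\,u^p(1-u)^{p-1}\big(p+2-(2p+1)u\big).
\]
By \eqref{structure}, the left-hand side of \eqref{difference} equals $A_1+\delta(A_3-A_2)+O(\delta^2)$. Lemma~\ref{Lem_compare} therefore gives
\[
A_1=c_0f^p,\qquad A_2=A_3-c_1f^{p-1}u(2u-1).
\]
Substituting these four values in \eqref{structure} completes the proof. \qed

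\end{document}
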